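\documentclass[10pt,aps,prd,onecolumn]{revtex4-2}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sW}{\mathsf{W}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}

\begin{document}

\title{The Complete Phase Space Mechanism of Selectivity on a Potential Energy Surface \\ with an Entrance Channel and Two Potential Wells}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
In this paper we determine all the trajectories that never choose between the entrance channel and the two wells of a standard model of a post-transition-state bifurcation. For every energy $1/20\le E\le 1/10$ above the upper saddle, we prove that they form a uniformly hyperbolic set with the symbolic dynamics of three-disk scattering. This establishes the heteroclinic connections previously observed numerically at $E=1/10$, shows that they are transverse, and classifies them. We deduce that the three outcomes of an incoming trajectory share a single basin boundary, that each outcome is delimited by the stable manifold of its own periodic orbit, and that the undecided flux decays exponentially in time. The hyperbolic structure survives small asymmetric changes of the potential, and the branching ratio varies continuously under them. The proofs are analytical and use no numerical integration.
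\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Many organic reactions pass through one transition state and then divide between two products without forming an intermediate \cite{ess,hare}. On the potential energy surface (PES), a high index-1 saddle is followed by a valley-ridge inflection (VRI) point and by a lower saddle that separates two wells. Transition state theory gives the flux through the first saddle, but it does not say how the wells share this flux. That share, the branching ratio, is decided by the dynamics.

Our aim is to give a complete and rigorous account of this decision in a model with two degrees of freedom. Collins et al.\ \cite{collins} found that the branching ratio on such surfaces is sensitive to the parameters, and called for an explanation in phase space. Katsanikas, Garc\'ia-Garrido, Agaoglou and Wiggins \cite{source,letter} proposed one for a symmetric polynomial PES. At the energy $E=0.1$ they computed three unstable periodic orbits (UPOs), one in the entrance channel and one in front of each well. From plots of Lagrangian descriptors they concluded that heteroclinic connections between these orbits direct the incoming trajectories to the wells.

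Later work on this model followed the orbits and their manifolds in energy \cite{crossley,pitchfork}, tracked trajectories after they enter a well \cite{haigh}, and changed the branching ratio by periodic forcing \cite{forcing} or by an asymmetric term \cite{asym}. All of these studies are numerical. We know of no published proof that the connections exist at the energy of the computations. Nor can a plot exclude that other invariant sets, such as thin islands of Kolmogorov-Arnold-Moser (KAM) tori, take part in the selection.

We settle both questions for $1/20\le E\le1/10$. The trajectories that stay forever between the channel and the wells form a hyperbolic set, and they correspond one-to-one to the sequences of three letters without immediate repetitions. The three UPOs, their connections and the geometry of the basins all follow from this description.

We use three classical techniques: isolating blocks \cite{conley}, invariant cones \cite{moser,wojtkowski} and symbolic dynamics. The closest rigorous precedents are the studies by Rod, Churchill and Pecelli of regions bounded by three periodic orbits in the monkey saddle and related potentials \cite{rod,cr,rpc}. The three-letter code is that of three-disk scattering \cite{gaspard}, and a triadic horseshoe was found numerically in a molecular transition state in \cite{burghardt}. Common boundaries of three basins, called Wada boundaries, and their accessible orbits are discussed in \cite{kennedy,nusse,poon}. What is new here is a block and a pair of cones that work for the present PES, which contains no small parameter.

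The paper is arranged in the following way. Section \ref{sec:model} introduces the model and the block. Section \ref{sec:results} states and proves the results, and Section \ref{sec:conc} gives the conclusions. The explicit estimates are in Appendices \ref{app:A}--\ref{app:C}. Decimal bounds are obtained from elementary functions and are rounded in the safe direction.

\section{The Hamiltonian Model and the Branching Problem}
\label{sec:model}

The model of \cite{source} is
\begin{equation}
H=\tfrac12\left(p_x^2+p_y^2\right)+V(x,y)\,,\qquad V=\tfrac83x^3-4x^2+\tfrac12y^2+x\left(y^4-2y^2\right).
\end{equation}
The upper saddle is at the origin and has energy zero. The VRI point is $(1/4,0)$, and the wells are near $(1.11,\pm0.88)$. Throughout the paper we fix $H=E$ with $1/20\le E\le1/10$. The equations of motion are
\begin{equation}
\ddot x=f=8x(1-x)+\gamma\,,\qquad \ddot y=my\,,\qquad \gamma=y^2(2-y^2)\,,\qquad m=4x(1-y^2)-1\,.
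\end{equation}
They are invariant under time reversal and under $y\mapsto-y$. With $P=8x^2-\frac{16}{3}x^3$ and $\rho^2=y^2+\dot y^2$ we have
\begin{equation}
\dot x^2=2E+P-\rho^2+2x\gamma\,,\qquad \frac{d}{dt}\rho^2=8x(1-y^2)\,y\dot y\,.
\label{energy}
\end{equation}
The linearized equations for $Z=(\xi,\eta)$ are
\begin{equation}
\ddot\xi=\alpha\xi+b\eta\,,\quad \ddot\eta=b\xi+a\eta\,,\qquad \alpha=8(1-2x)\,,\quad b=4y(1-y^2)\,,\quad a=4x(1-3y^2)-1\,.
\label{lin}
\end{equation}
A \emph{variation} is a solution tangent to the energy surface, that is, $\dot x\dot\xi+\dot y\dot\eta=f\xi+my\eta$. A shift in time adds to it a multiple of $(\dot x,\dot y)$. For two variations, the symplectic product $\langle Z,Z'\rangle=\dot Z\cdot Z'-Z\cdot\dot Z'$ is constant and is unaffected by such shifts.

We use the criteria of the numerical studies. A trajectory enters the top or bottom well when it crosses $y=\pm1/2$ \cite{haigh,asym}, and it escapes through the channel when it crosses $x=-1/10$ \cite{source}. Its \emph{fate} (top, bottom or channel) is thus the side through which it first leaves
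\begin{equation}
\cR=[-1/10,2]\times[-1/2,1/2]\,.
\end{equation}
The side $x=2$ is energetically forbidden. Let $\Lambda$ be the union of the trajectories that stay in $\cR$ for all $t\in\mathbb R$. The incoming ensemble is $D=\{x=0,\ p_x>0\}$, which is the disk $y^2+p_y^2<2E$, with the flux measure $dy\,dp_y$. It splits into the three \emph{basins} of the fates and the set $\cU$ of points that never leave $\cR$. The branching ratio is the quotient of the areas of the two well basins.

The fate is in fact decided on leaving the smaller set
\begin{equation}
\cN=\left\{H=E\ \middle|\ -\tfrac1{20}\le x\le2\,,\quad \zeta\le\tfrac3{10}\,,\quad \rho\le\tfrac12\right\},\qquad \zeta=|y|\left(x+\tfrac35\right).
\end{equation}

\begin{lemma}\label{block}
A trajectory through a boundary point of $\cN$ either crosses the boundary transversally or lies outside $\cN$ just before and just after. Hence exit times and exit points are continuous where they are defined. An exit at $x=-1/20$ leads to the channel. Any other exit leads to the top or bottom well, with no further change of sign of $y$. Moreover, $\Lambda$ lies in the interior of $\cN$.
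\end{lemma}

\begin{proof}
In the part $x\le0$ of $\cR$, Eq.\ \eqref{energy} gives $y^2+2|x|\gamma\le0.2+0.854|x|$, and so $y^2\le0.22$. Therefore $f<0$ for $x\le-1/20$, while $\zeta<3/10$ and $\rho<1/2$ for $-1/20\le x\le0$. In particular $|y|<1/2$ in $\cN$. A tangency with $\rho=1/2$ then requires $y=0$, where the second derivative of $\rho^2$ is $8x\dot y^2>0$. Appendix \ref{app:A} proves that
\begin{equation}
x>0\,,\quad \zeta\ge\tfrac3{10}\,,\quad \rho\le\tfrac12\,,\quad \dot\zeta=0\qquad\Longrightarrow\qquad\ddot\zeta>0\,.
\label{barrier}
\end{equation}
This gives the assertions on tangencies and on the channel.

Suppose that $x>0$, $\rho>1/2$ and $y\dot y\ge0$. As long as $|y|\le1/2$, $\rho$ does not decrease, $x$ cannot vanish, and $|\dot y|$ stays away from zero. So $|y|$ increases beyond $1/2$. Suppose instead that $\zeta\ge3/10$ and $\dot\zeta\ge0$. Then $\zeta$ increases as long as $\rho\le1/2$. This cannot last forever, because a limit trajectory would have constant $\zeta$, contrary to Eq.\ \eqref{barrier}. So the previous situation occurs. Applying these arguments in both directions of time gives the assertion on $\Lambda$.
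\end{proof}

\section{Results}
\label{sec:sec3}\label{sec:results}

The \emph{itinerary} of a trajectory in $\Lambda$ lists its turning points in order. We write $\sW$ when $\dot x=0$ with $x>1$, which is a bounce off the wall facing the channel. We write $\sT$ or $\sB$ when $\dot y=0$ with $x<1/4$, according to whether $y>0$ or $y<0$.

\begin{theorem}\label{main}
For $1/20\le E\le1/10$, the set $\Lambda$ is compact and uniformly hyperbolic. The itinerary is a bijection from its trajectories to the doubly infinite sequences of $\sT,\sB,\sW$ in which consecutive letters differ, taken up to shift.

In particular, the periodic words $\sT\sB$, $\sT\sW$ and $\sB\sW$ define hyperbolic periodic orbits $\Gamma_0$, $\Gamma_T$ and $\Gamma_B$. Each of them is joined to each of the three by infinitely many transverse connections in $\Lambda$. Exactly two of the connections from $\Gamma_0$ to $\Gamma_T$ are direct, in the sense that no $\sB$ follows the first $\sW$.
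\end{theorem}

These three orbits have the shapes of the upper, top and bottom UPOs of \cite{source}.

\begin{theorem}\label{basins}
For the same energies the following hold.
\begin{enumerate}
\item[(a)] The basins are open. The set of points of $D$ that remain in $\cR$ up to time $t$ has area at most $Ce^{-\mu t}$, for some $C,\mu>0$.
\item[(b)] The set $\cU$ is nonempty and is the boundary in $D$ of each of the three basins. For each of the three UPOs, the points of $\cU$ converging to it are dense in $\cU$.
\item[(c)] If a point of $\cU$ is the end of a path that otherwise lies in the top, bottom or channel basin, then its trajectory converges to $\Gamma_T$, $\Gamma_B$ or $\Gamma_0$, respectively.
\item[(d)] The two well basins have equal area, at least $\pi E-0.11$, out of the total $2\pi E$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{asymmetry}
Fix $E\in[1/20,1/10]$. Theorem \ref{main} and Theorem \ref{basins}(a,b) remain true for every smooth potential that is sufficiently $C^2$-close to $V$ near $\cR$. On this set of potentials the branching ratio is continuous. This covers the asymmetric model $V+cxy$ of \cite{asym} for small $|c|$.
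\end{theorem}

The proofs use the surfaces of section through the VRI point, together with a cone on each:
\begin{equation}
\Sigma_\pm=\cN\cap\left\{x=\tfrac14,\ \pm p_x>0\right\},\qquad \cC_\pm=\left\{\delta y\ge0,\ \ \delta p_y\pm\tfrac12\delta y\ge0\right\}.
\end{equation}
In the coordinates $(y,p_y)$, each section is the convex set $|y|\le6/17$, $\rho\le1/2$. On it $\dot x^2\ge4/15$. We separate the analysis into three cases, according to the piece of trajectory considered:
\begin{enumerate}
\item[{\bf A.}] {\bf First case:} a \emph{ridge passage}, which runs inside $\cN$ from $\Sigma_+$ to the next crossing of $\Sigma_-$.
\item[{\bf B.}] {\bf Second case:} a \emph{valley passage}, which runs inside $\cN$ from $\Sigma_-$ to the next crossing of $\Sigma_+$. We call it infinite if it stays in $\cN\cap\{x<1/4\}$ forever.
\item[{\bf C.}] {\bf Third case:} a complete trajectory, in which the two kinds of passage alternate.
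\end{enumerate}

\subsection{First case}

The ridge amplifies transverse displacements. The following lemma, proved in Appendix \ref{app:B}, makes this quantitative.

\begin{lemma}\label{ridge}
On a ridge passage $\dot x$ vanishes exactly once, at a point with $x>1$ and $f<0$. Unless $y\equiv0$, $y$ vanishes at most once. The end point satisfies
\begin{equation}
|p_y-Ay|\le0.08\qquad\text{for some } A\in[0.75,1.58]\,,
\label{wedge}
\end{equation}
and so does the starting point with $p_y$ replaced by $-p_y$. The derivative of the passage maps $\cC_+\setminus\{0\}$ into the interior of $\cC_-$.
\end{lemma}

\subsection{Second case}

Only trajectories with enough transverse energy can stay in the valley or return from it. Let $\cO$ be the convex set of $(y,p_y)$ such that $y\ge y^*$ and $p_y\ge p^*$ for some $(y^*,p^*)$ on the segment from $(0.095,0.23)$ to $(0.23,0.09)$.

\begin{lemma}\label{window}
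A point of $\Sigma_-$ with $\rho^2\le0.062$ goes directly to the channel. If a valley passage, finite or infinite, follows a ridge passage, then it starts in $\pm\cO$. If it precedes one, its time-reversed end point lies in $\pm\cO$.
\end{lemma}

\begin{proof}
Consider a stretch with $x\ge0$ and $\dot x<0$, ending at $x=x_*$. On it $\ddot x\ge6x$, so that $\dot x^2\ge6(x^2-x_*^2)$ and $\int x\,dt\le1/(4\sqrt6)$. By Eq.\ \eqref{energy}, $\rho^2\le0.062\,e^{1/\sqrt6}<0.0933$. Hence $\dot x$ stays away from zero, and the trajectory reaches $x=0$ inside $\cN$.

For $x\le0$, the function $J=\rho^2-2x\gamma$ satisfies $dJ/d|x|=2\gamma\le4J$. Therefore
\[
\dot x^2=2E+P-J\ge2E+8x^2-0.0933\,e^{4|x|}.
\]
This is positive for $|x|\le1/20$, because $(2E+8x^2)(1-4|x|)\ge2E-\frac52E^2\ge0.09375$. The first assertion follows.

For the second, we may assume $y\ge0$. If $y<0.095$ or $p_y<0.09$, then Eq.\ \eqref{wedge} gives $\rho^2<0.062$. The remaining points outside $\cO$ form a triangle whose vertices also have $\rho^2<0.062$. The third assertion is the time reversal of the second.
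\end{proof}

Since $m<0$ in the valley, a passage between two ridge passages on which $y$ vanishes $k$ times contributes an alternating word of $k+1$ letters $\sT,\sB$. Thus consecutive letters of an itinerary always differ.

Next we look at the \emph{core} $|x|\le1/20$, $|y|\le1/2$, where $\alpha\ge7.2$, $|b|\le1.5$ and $|1+a|\le0.2$. Put $r^2=\eta^2+\dot\eta^2$ and $Q_\kappa=2\xi\dot\xi+\kappa\xi^2-r^2$. For $\kappa=0$ and $\kappa=2$, Eq.\ \eqref{lin} gives
\begin{equation}
\dot Q_\kappa-2Q_\kappa\ge2\dot\xi^2-4|\xi\dot\xi|+10.4\,\xi^2-4.25\,|\xi|r+1.8\,r^2,
\label{core}
\end{equation}
and the right-hand side is positive definite. So a nonzero solution with $Q_\kappa\ge0$ grows exponentially while the trajectory is in the core. The same is true of the difference of two trajectories, which solves Eq.\ \eqref{lin} with averaged coefficients.

\begin{lemma}\label{upper}
At most one trajectory stays in $\cN\cap\{x<1/4\}$ for all time. It is periodic, and every variation along it that is not a time shift grows exponentially in some direction of time.
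\end{lemma}

\begin{proof}
Since $\ddot x\ge6x$ for $0\le x\le1/4$, such a trajectory lies in $-1/20\le x\le0$. There $m\le-1$. Also $y\not\equiv0$, since otherwise $\dot x^2\ge2E$. So $y$ oscillates. Place $t=0$ at a zero of $y$. The difference from the solution $(x(-t),-y(-t))$ is bounded and has $Q_0=0$ at $t=0$, so it vanishes. Hence $\dot x=0$ and $\dot y^2=2E+P\ge0.1$ at every zero of $y$.

The difference between two such states with $\dot y>0$ has $\eta=\dot\xi=0$ and $|\dot\eta|\le1.33|\xi|$, because $|P'|\le0.84$. Then $Q_2>0$ unless the states coincide. This proves uniqueness and periodicity. Finally, shift a variation so that $\eta=0$ at a zero of $y$. Then $|\dot\eta|=|f\xi/\dot y|\le1.33|\xi|$, and $Q_2\ge0$ for one of the two directions of time.
\end{proof}

The main estimate of the paper is the next one, proved in Appendix \ref{app:C}.

\begin{lemma}\label{valley}
Let a valley passage start in $\cO$. If it is finite and its time-reversed end point lies in $\pm\cO$, then its derivative maps $\cC_-\setminus\{0\}$ into the interior of $\pm\cC_+$, with the same sign. If it is infinite, it lies in the core for $t\ge1.6$. In that case every variation that starts in $\cC_-\setminus\{0\}$ with $\xi=0$ has $\xi>0$ and $Q_0>0$ for $t\ge1.6$.
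\end{lemma}

\subsection{Third case}

In the coordinates $(\delta y,\ \delta p_y\pm\frac12\delta y)$ both cones become the positive quadrant. By Lemmas \ref{ridge} and \ref{valley}, the derivative of a passage is then, up to sign, a matrix $M$ with positive entries and determinant one. On the quadrant it multiplies the product of the two coordinates by at least $1+2M_{12}M_{21}$. The ridge passages form a compact set, so for them this factor is uniformly larger than one. Consequently, \emph{vectors in the cones grow exponentially with the number of ridge passages}.

An \emph{arc} is a $C^1$ curve in $\Sigma_\pm$ with tangent in $\cC_\pm\setminus\{0\}$. Arcs in $\Sigma_-$ are monotone in both coordinates, so their lengths are bounded. Such an arc is \emph{full} if it consists of end points of ridge passages and joins an exit point of $\cN$ with $y<0$ to an exit point with $y>0$. A full arc contains all three fates, since its point with $y=0$ goes to the channel by Eq.\ \eqref{wedge} and Lemma \ref{window}.

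\begin{lemma}\label{cross}
Let $\sigma$ be an arc in $\Sigma_-\cap\{y\ge0\}$ that lies in $\cO$ or consists of end points of ridge passages. Let $I_k$ be the set of its points that make a valley passage with $k$ zeros of $y$ and then a ridge passage.
\begin{enumerate}
\item[(i)] Each $I_k$ is connected, and its image in $\Sigma_-$ is an arc up to orientation. An end of $I_k$ that is not an end of $\sigma$ is mapped to an exit point.
\item[(ii)] Suppose that $\sigma$ ends at an exit point. If it starts at $y=0$, every $I_k$ has a full image. If it starts in $I_j$, this holds for every $k<j$.
\item[(iii)] At most one point of $\sigma$ begins an infinite valley passage. The points before it go to the channel. If there are points after it, sets $I_k$ with full images accumulate on it from that side.
\item[(iv)] On an arc in $\Sigma_+\cap\{\rho<1/2\}$, the points that begin a ridge passage form a connected set whose image is an arc. For the segment $p_y=0$ this image is full.
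\end{enumerate}
\end{lemma}

\begin{proof}
Follow each point of $\sigma$ until it leaves $\cN$ or completes its next ridge passage. In the second event let $(y_1,p_1)$ be the end point. Let $\nu$ be the number of zeros of $y$ on the way, and put $\nu=\infty$ if the trajectory goes to the channel or stays in the valley. Zeros are simple, exits are continuous, and a long stay in the valley produces many zeros. Hence $\nu$ is a continuous map to $\mathbb N\cup\{\infty\}$, except at points with $y_1=0$.

By Lemmas \ref{ridge}--\ref{valley}, the image of each component of $I_k$ is an arc, along which $(-1)^ky_1$ and $(-1)^kp_1$ increase strictly. On $I_k$ we have $\nu=k+1$ when $(-1)^ky_1\le0$, and $\nu=k$ otherwise. By Eq.\ \eqref{wedge}, an end point with $y_1=0$ is interior to $\cN$. It follows that $\nu$ is nonincreasing along $\sigma$, and that it has only unit jumps, from $k+1$ to $k$ inside $I_k$.

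If a component of $I_k$ stops before the end of $\sigma$, its last image point is a transversal exit point. There $(-1)^ky_1>0$. Otherwise, moving further along $\sigma$ would decrease $|y_1|$, and also $\rho$ if $\rho=1/2$, and the component would continue. So $\nu=k$ at that point. Likewise, $\nu=k+1$ at the first point of a component that does not contain the start of $\sigma$. Since $\nu$ is nonincreasing, there cannot be two components. This proves (i). For (ii), note that $\nu=0$ at an exit point and $\nu=\infty$ at $y=0$, and that $\nu$ takes all intermediate values.

Suppose that a point of $\sigma$ begins an infinite valley passage, and take a slightly later point of $\sigma$. By Lemma \ref{valley}, the difference of the two trajectories has $\xi>0$ and $Q_0>0$ at $t=1.6$. By Eq.\ \eqref{core}, the second trajectory leaves the core through $x=1/20$, unless it first exits towards a well. Since $f>0$ for $0<x\le1/4$, it has $\nu<\infty$. Monotonicity and continuity of $\nu$ now give (iii).

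The proof of (iv) is the same as that of (i) and (ii), with $\nu$ replaced by minus the sign of $y$ at the stopping time. The two ends of the segment $p_y=0$ exit at once to opposite wells.
\end{proof}

By symmetry, the lemma also applies to arcs in $y\le0$.

\begin{proof}[Proof of Theorem \ref{main}]
\emph{Existence.} Start from the full arc given by Lemma \ref{cross}(iv). Choosing one of its halves and then a set $I_k$ prescribes an arbitrary alternating word in $\sT,\sB$, followed by $\sW$, and produces another full arc. By induction, every finite admissible word is realized by a piece of trajectory in $\cN$. The duration of the piece tends to infinity with the length of the word. By compactness, every admissible sequence gives a limit trajectory in $\Lambda$. On $\Lambda$ the turning points are transversal, and $\dot y\ne0$ on $\Sigma_\pm$ by Lemma \ref{window}. So letters depend continuously on the trajectory, and the limit has the required itinerary.

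\emph{Uniqueness.} Itineraries without $\sW$ are covered by Lemma \ref{upper}. Otherwise, suppose that two distinct points of $\Lambda\cap\Sigma_+$ have the same itinerary, aligned at the ridge passages that they begin. Either their difference lies in $\pm\cC_+$, or its time reversal lies in $\pm\cC_-$. After reversing time if necessary, the straight segment between them is therefore an arc in $\Sigma_+$, or an arc in $\Sigma_-$ contained in $\cO$ or $-\cO$. By Lemma \ref{cross}(i,iv), its successive images are arcs joining the two trajectories. If an infinite valley passage is reached, this contradicts Lemma \ref{cross}(iii). If not, the lengths of the arcs grow exponentially, which is impossible.

\emph{Hyperbolicity.} The coding is a continuous bijection between compact sets. So the return map to the turning points is conjugate to a transitive subshift of finite type, and the flow on $\Lambda$ is chain recurrent. A compact chain recurrent set is hyperbolic if the linearized flow, taken modulo the flow direction, has no nonzero bounded orbit \cite{selgrade,cfs}. On $\Gamma_0$ this condition follows from Lemma \ref{upper}. On any other trajectory, a nonzero vector on $\Sigma_+$ lies in one of the cones, up to sign and time reversal. It then grows through infinitely many ridge passages, or it grows exponentially by Lemma \ref{valley} and Eq.\ \eqref{core}. Exponential growth cannot come from the flow direction alone, because a variation that is bounded modulo this direction grows at most linearly. Hence $\Lambda$ is hyperbolic. By conservation of area, its stable and unstable directions are one-dimensional.

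The connections are the trajectories whose itineraries have the corresponding periodic tails. They are transverse because they belong to $\Lambda$. The two direct ones are $\cdots\sB\sT\sB\sT\,\sW\sT\sW\sT\cdots$ and $\cdots\sT\sB\sT\sB\,\sW\sT\sW\sT\cdots$.
\end{proof}

In the remaining proofs we use the standard properties of transitive, locally maximal hyperbolic sets \cite{fisher}. Forward trapped trajectories lie on local stable manifolds, which form a continuous family. The stable manifold of each periodic orbit is dense among them. Such sets are also structurally stable.

\begin{proof}[Proof of Theorem \ref{basins}]
We begin with an observation. Take an arc of end points of ridge passages, and a point in its interior that makes infinitely many further ridge passages. At each step keep only the set $I_k$ that contains the iterate of this point. By expansion, each side of the arc is cut at some step. By Lemma \ref{cross}(i), it ends at an exit point from then on. So a full arc is eventually obtained. The unstable direction of $\Gamma_T$ lies inside the cone, by the Perron--Frobenius theorem. The observation therefore shows that the unstable manifold of $\Gamma_T$ contains all three fates.

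(a) Openness follows from Lemma \ref{block}. The set $\Lambda$ is not an attractor, by the preceding paragraph. For such a set, the volume of the points that stay in a small neighborhood up to time $t$ decays exponentially \cite{bowen}. By compactness, a trajectory that stays in $\cR$ during $[0,t]$ lies in that neighborhood, apart from initial and final intervals of bounded length. Conservation of flux transfers the volume estimate to $D$.

(b) The connections from $\Gamma_0$ to $\Gamma_T$ cross $D$, so $\cU$ is nonempty. The density assertion is one of the standard properties above. By the inclination lemma, any neighborhood in $D$ of a point of $\cU$ converging to $\Gamma_T$ has iterates that approach the unstable manifold of $\Gamma_T$. So it meets all three basins. Thus $\cU$ is contained in each boundary. The converse holds because the basins are open.

(c) Flow the point and the last part of the path forward to $\Sigma_-$, and draw a short arc through the point. The arc is transverse to the stable manifolds, and the path cannot cross them. Hence one side of the arc, if short enough, has only the fate of the path. No piece of this half-arc can have a full image.

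If the point eventually begins an infinite valley passage, it converges to $\Gamma_0$, and by Lemma \ref{cross}(iii) the fate is the channel. Otherwise, the images of the half-arc eventually end at an exit point, say with $y>0$, and the fate is the top well. The iterate of our point then has $y>0$, since the half-arc contains no point with $y=0$. By Lemma \ref{cross}(ii), it lies in $I_0$. The same argument applies at all later steps. So the itinerary ends in $\sT\sW\sT\sW\cdots$, and the trajectory converges to $\Gamma_T$.

(d) Equality follows from the symmetry. A trajectory from $D$ either exits towards a well or completes a first ridge passage. By Eq.\ \eqref{wedge}, the starting points of ridge passages occupy an area of at most
\[
\int_{-6/17}^{6/17}\left(0.16+0.83|y|\right)dy<0.22\,.
\]
Conservation of flux gives the bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{asymmetry}]
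The exit set of $\cN$ consists of three disjoint compact pieces. By Lemma \ref{block}, trajectories from each piece pass beyond the corresponding side of $\cR$ without touching the other sides. This property is open. So for nearby potentials, the fate of a trajectory that leaves the block is locally constant in both the initial point and the potential.

By compactness, the new trapped set lies close to $\Lambda$. By structural stability, it is the hyperbolic continuation of $\Lambda$, with the same coding. The unstable manifold of the continuation of $\Gamma_T$ still contains all three fates. The proofs of Theorem \ref{basins}(a,b) now apply unchanged.

Stability of the fates makes the area of each basin lower semicontinuous in the potential. By (a), the three areas add up to the area of $D$, which is continuous. So each area is continuous, and each is positive by (b).
\end{proof}

\section{Conclusions}
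\label{sec:conc}

In this work we have proved the heteroclinic mechanism of selectivity for the model of \cite{source}, on an interval of energies that includes the value used there. We have also shown that the mechanism is complete. The trapped set between the channel and the wells is a single hyperbolic set, it contains no KAM tori, and all its trajectories are classified.

The three UPOs play two different roles. Each one delimits its own basin, in the sense of Theorem \ref{basins}(c). At the same time, their stable manifolds accumulate on each other, so that all three outcomes occur arbitrarily close to any undecided trajectory. This sensitivity of individual trajectories does not affect the ensemble: finite-time estimates of the branching ratio converge exponentially, and the ratio is continuous when the symmetry is broken.

The energy interval reflects our estimates, and we do not claim that it is optimal. The admissible asymmetry in Theorem \ref{asymmetry} is not explicit. In particular, we do not treat the large asymmetries for which the flux into one well is reported to vanish \cite{asym}.

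\begin{thebibliography}{99}

\bibitem{ess} D. H. Ess et al., Bifurcations on potential energy surfaces of organic reactions, Angew. Chem. Int. Ed. {\bf 47}, 7592 (2008).

\bibitem{hare} S. R. Hare and D. J. Tantillo, Post-transition state bifurcations gain momentum -- current state of the field, Pure Appl. Chem. {\bf 89}, 679 (2017).

\bibitem{collins} P. Collins, B. K. Carpenter, G. S. Ezra and S. Wiggins, Nonstatistical dynamics on potentials exhibiting reaction path bifurcations and valley-ridge inflection points, arXiv:1309.6763.

\bibitem{source} M. Katsanikas, V. J. Garc\'ia-Garrido, M. Agaoglou and S. Wiggins, Phase space analysis of the dynamics on a potential energy surface with an entrance channel and two potential wells, arXiv:2004.10179.

\bibitem{letter} M. Agaoglou, V. J. Garc\'ia-Garrido, M. Katsanikas and S. Wiggins, The phase space mechanism for selectivity in a symmetric potential energy surface with a post-transition-state bifurcation, arXiv:2004.06112.

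\bibitem{crossley} R. Crossley, M. Agaoglou, M. Katsanikas and S. Wiggins, From Poincar\'e maps to Lagrangian descriptors: the case of the valley ridge inflection point potential, arXiv:2102.04904.

\bibitem{pitchfork} M. Katsanikas, M. Agaoglou and S. Wiggins, Bifurcation of dividing surfaces constructed from a pitchfork bifurcation of periodic orbits in a symmetric potential energy surface with a post-transition-state bifurcation, arXiv:2107.09623.

\bibitem{haigh} D. Haigh, M. Katsanikas, M. Agaoglou and S. Wiggins, The time evolution of the trajectories after the selectivity in a symmetric potential energy surface with a post-transition-state bifurcation, Regul. Chaotic Dyn. {\bf 26}, 763 (2021).

\bibitem{forcing} V. J. Garc\'ia-Garrido, M. Katsanikas, M. Agaoglou and S. Wiggins, Tuning the branching ratio in a symmetric potential energy surface with a post-transition state bifurcation using external time dependence, arXiv:2006.05969.

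\bibitem{asym} M. Agaoglou, M. Katsanikas and S. Wiggins, The influence of a parameter that controls the asymmetry of a potential energy surface with an entrance channel and two potential wells, arXiv:2204.03426.

\bibitem{conley} C. Conley and R. Easton, Isolated invariant sets and isolating blocks, Trans. Amer. Math. Soc. {\bf 158}, 35 (1971).

\bibitem{moser} J. Moser, \emph{Stable and Random Motions in Dynamical Systems} (Princeton University Press, 1973).

\bibitem{wojtkowski} M. Wojtkowski, Invariant families of cones and Lyapunov exponents, Ergodic Theory Dynam. Systems {\bf 5}, 145 (1985).

\bibitem{rod} D. L. Rod, Pathology of invariant sets in the monkey saddle, J. Differential Equations {\bf 14}, 129 (1973).

\bibitem{cr} R. C. Churchill and D. L. Rod, Pathology in dynamical systems I, II, J. Differential Equations {\bf 21}, 39 and 66 (1976).

\bibitem{rpc} D. L. Rod, G. Pecelli and R. C. Churchill, Hyperbolic periodic orbits, J. Differential Equations {\bf 24}, 329 (1977).

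\bibitem{gaspard} P. Gaspard and S. A. Rice, Scattering from a classically chaotic repellor, J. Chem. Phys. {\bf 90}, 2225 (1989).

\bibitem{burghardt} I. Burghardt and P. Gaspard, The molecular transition state: from regular to chaotic dynamics, J. Chem. Phys. {\bf 100}, 6395 (1994).

\bibitem{kennedy} J. Kennedy and J. A. Yorke, Basins of Wada, Physica D {\bf 51}, 213 (1991).

\bibitem{nusse} H. E. Nusse and J. A. Yorke, Wada basin boundaries and basin cells, Physica D {\bf 90}, 242 (1996).

\bibitem{poon} L. Poon, J. Campos, E. Ott and C. Grebogi, Wada basin boundaries in chaotic scattering, Int. J. Bifurcation Chaos {\bf 6}, 251 (1996).

\bibitem{selgrade} J. F. Selgrade, Isolated invariant sets for flows on vector bundles, Trans. Amer. Math. Soc. {\bf 203}, 359 (1975).

\bibitem{cfs} R. C. Churchill, J. Franke and J. Selgrade, A geometric criterion for hyperbolicity of flows, Proc. Amer. Math. Soc. {\bf 62}, 137 (1977).

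\bibitem{fisher} T. Fisher and B. Hasselblatt, \emph{Hyperbolic Flows} (European Mathematical Society, 2019).

\bibitem{bowen} R. Bowen and D. Ruelle, The ergodic theory of Axiom A flows, Invent. Math. {\bf 29}, 181 (1975), Sections 4 and 5.

\end{thebibliography}

\appendix

\section{The Barrier Inequality}
\label{app:A}

We prove Eq.\ \eqref{barrier}. Assume $y>0$, and put $z=x+3/5$ and $K=\dot x^2/z^2$. When $\dot\zeta=0$ we have $\rho^2=y^2(1+K)$ and $\ddot\zeta=y\Phi/z$, where $\Phi=z^2(m-2K)+zf$. Eq.\ \eqref{energy} with $E\le1/10$ gives
\begin{equation}
\Phi\ge F+2\rho^2-4xz^2y^2+(0.6-3x)\gamma\,,\qquad F=\tfrac{20}3x^3-9x^2+5.04x-0.76\,.
\end{equation}

For $0<x\le0.4$ this implies $\Phi\ge F+y^2(3.05-6x-4xz^2)$. The bound is linear in $y^2\in[0.09/z^2,1/4]$, and its values at the two ends are
\[
\frac{x^2\left(\tfrac{20}3x^3-x^2-3.72x+1.616\right)+0.2328x+0.0009}{z^2}\,,\qquad x\left(\tfrac{17}3x^2-10.2x+3.18\right)+0.0025\,.
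\]
Both polynomials in parentheses decrease on $[0,0.4]$ and are positive at $0.4$. So $\Phi>0$.

For $x\ge0.4$ we have $F>0$ and $\Phi\ge F+\rho^2\left[2-L/(1+K)\right]$, with $L=4xz^2+6x-1.2$. Since $\rho^2\le1/4$, it is enough to show that $(1+K)(4F+2)>L$. Suppose that $\Phi\le0$. Then $2K\ge3x-1+8x(1-x)/z$. This concave function exceeds $1.5$ at $x=0.4$ and $x=1.2$, and it equals $0.96$ at $x=1.4$. Hence $1+K$ is at least $7/4$, $7/5$ and $1$ on $[0.4,1.2]$, $[1.2,1.4]$ and $[1.4,\infty)$, respectively. The corresponding lower bounds for $(1+K)(4F+2)-L$ are
\[
\tfrac{128}3x^3-67.8x^2+27.84x-0.62\,,\quad \tfrac{100}3x^3-55.2x^2+20.784x-0.256\,,\quad \tfrac{68}3x^3-40.8x^2+12.72x+0.16\,.
\]
The first has its minimum near $x=0.781$, where it exceeds $0.09$. The other two are increasing on their intervals and positive at the left ends. Thus $\Phi>0$, a contradiction.

\section{Estimates on the Ridge}
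\label{app:B}

We prove Lemma \ref{ridge}. Write $v=|\dot x|$ and $g=my$. In $\cN\cap\{x\ge1/4\}$ we have $xy^2\le3/80$ and $(4x-1)y^2\le0.11$. Therefore
\begin{equation}
4x-1.15\le m\le4x-1\,,\qquad 4x-1.45\le a\le4x-1\,,\qquad P-0.15\le v^2\le P+0.31\,.
\label{ridgebounds}
\end{equation}
It follows that $v\le1.73$, that $x\le1.53$, and that $|g|\le0.73$. Also $\dot x$ can vanish only for $x\ge1.48$, where $f<-5.62$. So there is exactly one turning point, and we place $t=0$ at it. Every estimate below for $t>0$ has a counterpart for $t<0$ by time reversal.

For $x\ge1$ we have $-12.25(x-1)\le\ddot x\le-8(x-1)+0.072$. With $t_1=\pi/7$, comparison gives
\begin{equation}
x\ge1+0.48\cos(7t/2)\quad\text{on }[0,t_1]\,,\qquad x(t_1)\le1.17\,,\qquad v(t_1)\ge1.5\,.
\end{equation}
Let $\ddot\chi=q\chi$, where $q$ is $m$ or $a$, and let $\chi(0),\dot\chi(0)\ge0$. For $0\le\theta\le1/t_1$, Taylor's formula and $\chi\ge\chi(0)$ give
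\begin{equation}
(\dot\chi-\theta\chi)(t_1)\ge(1-\theta t_1)\,\dot\chi(0)+\left[M_0-\theta(1+M_1)\right]\chi(0)\,.
\label{moment}
\end{equation}
Here $M_0$ and $M_1$ are the integrals over $[0,t_1]$ of the lower bound $q_0+1.92\cos(7t/2)$ for $q$, with weights $1$ and $t_1-t$. For $q=m$ we have $q_0=2.85$, $M_0\ge1.827$ and $0.44\le M_1\le0.444$. For $q=a$ we have $q_0=2.55$, $M_0\ge1.693$ and $0.41\le M_1\le0.4136$.

After the time $t_1$ we use the comparison function
\[
\varphi(x)=\min\left\{\frac{15}{16}\,,\ \frac65-\frac{7}{40x}\right\}.
\]
It has its corner at $x=2/3$, and it satisfies $\varphi(1/4)=1/2$ and $\varphi\le2.06x$. By Eq.\ \eqref{ridgebounds}, $v\ge2x$ on $[1/4,2/3]$ and $v\ge1.35$ on $[2/3,1.17]$. We claim that
\begin{equation}
\varphi'v+4x-1.75-\varphi^2>0\,.
\label{flank}
\end{equation}
For $x\ge2/3$ this is immediate. For $x\le2/3$ we have $\varphi^2\le1.44-0.2975/x$. So the left-hand side is at least $4x+0.6475/x-3.19\ge2\sqrt{2.59}-3.19>0$.

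\subsection{The end points}

Let $\chi_1,\chi_2$ solve $\ddot\chi=m\chi$ with data $(1,0)$ and $(0,1)$ at $t=0$. By Eq.\ \eqref{moment}, $u=\dot\chi_i/\chi_i$ exceeds $19/16=\varphi+1/4$ at $t_1$. The inequality $u>\varphi+1/4$ persists. Indeed $\dot u=m-u^2$, and at a point of equality the derivative of $u-\varphi$ exceeds the left-hand side of Eq.\ \eqref{flank} by at least $0.6-\varphi/2-1/16>0$. Hence $u\ge3/4$ at the end of the passage. Moreover $\chi_1>0$ throughout, so a nonzero solution vanishes at most once.

At $t_1$ we have $(\chi_1,\dot\chi_1)\ge(1.44,1.82)$. Since $m\ge2.85$ on $[0,t_1]$, we also have $(\chi_2,\dot\chi_2)\ge(0.49,1.3)$. Both functions remain convex until $x=0.2875$, which takes a further time of at least $0.41$. Thus $\chi_1\ge2.18$ and $|\chi_2|\ge1.02$ at both ends of the passage.

Label the start and the end by $s$ and $e$. Expanding $y$ in $\chi_1,\chi_2$ gives
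\[
\dot y^e=Ay^e-\frac{y^s}{\Delta}\,,\qquad \Delta=\chi_1^s\chi_2^e+|\chi_2^s|\chi_1^e\ge4.44\,,\qquad A=\frac{\chi_1^s\dot\chi_2^e+|\chi_2^s|\dot\chi_1^e}{\Delta}\ge\frac34\,.
\]
So $|y^s|/\Delta\le0.08$. Furthermore, $A$ is the minimum of $\int(\dot\chi^2+m\chi^2)\,dt$ over functions equal to $0$ at the start and $1$ at the end. If $\tau$ denotes the time remaining, then $m\le6.92\tau$. The test function $\max(1-\tau,0)$ gives $A\le1+6.92/12<1.58$. This proves Eq.\ \eqref{wedge}.

\subsection{The cones}

Shift a variation so that $\dot\xi(0)=0$, and suppose that $\eta_0=\eta(0)$ and $\dot\eta_0=\dot\eta(0)$ are nonnegative and not both zero. Tangency to the energy surface gives $|\xi(0)|\le0.13\eta_0+0.089\dot\eta_0$. On $[0,t_1]$ we have $|b|\le3/4$, $-16.5\le\alpha<0$ and $a\le5.12$. By Sturm comparison, the solution of $\ddot\xi=\alpha\xi$ with data $(1,0)$ at $t=0$ is bounded by $1$, and a solution with data $(0,1)$ is bounded by the elapsed time. In the maximum norm on this interval, variation of constants gives
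\[
\|\xi\|\le|\xi(0)|+0.0756\|\eta\|\,,\qquad \|\eta\|\le1.562\eta_0+0.531\dot\eta_0+0.083\|\xi\|\,.
\]
Hence $\|\xi\|\le0.25\eta_0+0.14\dot\eta_0$.

The displacements at fixed $x$ are $\delta y=\eta-\dot y\xi/\dot x$ and $\delta p_y=\dot\eta-g\xi/\dot x$. Let $\chi$ solve $\ddot\chi=a\chi$ with the same data as $\eta$. At $t_1$ we have
\[
|\delta y-\chi|\le\left(0.083+\tfrac{0.5}{1.5}\right)\|\xi\|\le0.42\|\xi\|\,,\qquad |\delta p_y-\dot\chi|\le\left(0.399+\tfrac{0.73}{1.5}\right)\|\xi\|\le0.89\|\xi\|\,.
\]
So $\delta y>0$ at $t_1$, and by Eq.\ \eqref{moment}
\[
\delta p_y-\tfrac{15}{16}\delta y\ge0.367\eta_0+0.579\dot\eta_0-1.29\|\xi\|>0\,.
\]

For $t\ge t_1$, differentiation shows that the slope $w=\delta p_y/\delta y$ obeys
\begin{equation}
\dot w=a-w^2-(g-\dot yw)^2/v^2\,.
\label{riccati}
\end{equation}
We claim that $|g-\dot y\varphi|$ is at most $1.08x$ for $x\le2/3$, and at most $0.73$ for $x\ge2/3$. There are three possibilities.
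\begin{enumerate}
\item If $x\le0.2875$, then $|m|\le0.15$, and $|g-\dot y\varphi|\le\rho\sqrt{m^2+\varphi^2}\le1.08x$.
\item If $x\ge0.2875$ and $y\dot y\ge0$, then $m\ge0$, and $|g-\dot y\varphi|\le\max(|g|,\varphi/2)$. The claim follows from $|g|\le\frac6{17}(4x-1)$ and $|g|\le0.73$.
\item If $x\ge0.2875$ and $y\dot y<0$, then $y\dot y<0$ at all times since $-t_1$, because $y\dot y$ is nondecreasing where $m\ge0$. Integrating backward with $m\ge2.85$ gives $2.38|y(t_1)|+1.28|\dot y(t_1)|\le|y(-t_1)|\le3/16$. As $\rho$ is decreasing, $\rho\le0.15$. The claim follows from $|g-\dot y\varphi|\le\rho\sqrt{m^2+\varphi^2}$.
\end{enumerate}
Thus $(g-\dot y\varphi)^2/v^2<0.3$. By Eqs.\ \eqref{flank} and \eqref{riccati}, the inequality $w>\varphi$ persists. Also $w$ cannot blow up, since $\dot w\le a$. The closed quadrant $\eta_0,\dot\eta_0\ge0$, minus the origin, is therefore mapped into the interior of $\cC_-$.

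Finally, let $Z$ start in $\cC_+\setminus\{0\}$. Let $Z'$ have $\dot\xi'=0$ and $(\eta',\dot\eta')=(1,0)$ or $(0,-1)$ at $t=0$. By the time reversal of what we have just proved, $Z'$ starts with $\delta y'>0$ and $\delta p_y'<-\delta y'/2$. Hence $\langle Z,Z'\rangle>0$. Evaluated at $t=0$, these two inequalities say that $\dot\eta_0>0$ and $\eta_0>0$. This completes the proof of Lemma \ref{ridge}.

\section{Estimates in the Valley}
\label{app:C}

We prove Lemma \ref{valley}. Let the passage start at $t=0$ and last for a time $2h\le\infty$. In the valley we have $\alpha\ge4$ and $|b|\le3/2$, and both $a$ and $m$ lie in $[-1.2,0]$. Moreover $\ddot x\le8(x+0.055)$, and $\ddot x\ge6x$ for $x\ge0$. The maximum principle gives, for $0\le t\le h$,
\begin{equation}
\underline x(t):=0.305\,e^{-\sqrt8t}-0.055\ \le\ x(t)\ \le\ \frac{\cosh\sqrt6(h-t)}{4\cosh\sqrt6h}\ \le\ \frac1{4\cosh\sqrt6t}\,.
\label{xbounds}
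\end{equation}
Put $t_0=0.54$. Within $[0,h]$ we then have $x>0$ for $t\le t_0$, $x<1/8$ for $t\ge t_0$, and $|x|\le1/20$ for $t\ge1.6$. Since $\dot y(0)/y(0)\ge0.255$ and $m\ge-1.2$, we also have $y>0$ for $t\le\min(1.6,h)$.

Let $Z$ be a variation with $\xi(0)=0$ that starts in $\cC_-\setminus\{0\}$. By linearity we may assume that $(\eta,\dot\eta)(0)$ is $(1,1/2)$ or $(0,1)$. Since $\dot x(0)^2\le\frac15+\frac5{12}$,
\begin{equation}
\dot\xi(0)=\frac{\dot y\dot\eta+y^3\eta}{|\dot x|}\ge\frac{\dot y(0)\,\dot\eta(0)}{0.786}\,.
\end{equation}

For a finite passage, define $Z'$ in the same way from the other end, with time reversed and, if $y<0$ there, with $y$ reflected. At that end $\langle Z,Z'\rangle$ equals $\pm(\delta p_y+\frac12\delta y)$ or $\pm\delta y$, where $(\delta y,\delta p_y)$ is the image of $Z$. So we must prove that $\langle Z,Z'\rangle>0$. At the midpoint,
\begin{equation}
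\langle Z,Z'\rangle=\xi\dot\xi'+\dot\xi\xi'+\eta\dot\eta'+\dot\eta\eta',
\label{pairing}
\end{equation}
where each variation is differentiated in its own direction of time.

\subsection{The entry into the valley}

On $[0,\min(t_0,h)]$ we have $b\ge0$, and the solution operators of $\ddot\xi=\alpha\xi$ and $\ddot\eta=a\eta$ are positive. Hence $\xi,\dot\xi>0$ and $\eta\ge\chi>0$ for $t>0$, where $\chi$ solves $\ddot\chi=a\chi$ with the data of $\eta$.

The angle $\psi=\arg(\eta+i\dot\eta)$ satisfies $\dot\psi\ge-1+(1+a)\cos^2\psi$. The bound $\zeta\le3/10$ gives $1-3y^2\ge\frac14+\frac32x$ for $0\le x\le1/4$, and so $1+a\ge x+6x^2$. Consider
\[
\underline\psi(t)=\arctan\tfrac12-t+\tfrac45\int_0^t\left(\underline x+6\underline x^2\right)dt\,.
\]
This function decreases, and it is positive at $t_0$, because the integral up to $t_0$ exceeds $0.102$. So $\cos^2\underline\psi\ge4/5$, and $\underline\psi$ is a subsolution. Therefore $\dot\eta>0$ on the interval. If $h\le t_0$, all terms in Eq.\ \eqref{pairing} are positive, and the proof is finished.

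Assume from now on that $h>t_0$. We show that
\begin{equation}
\xi\ge0.14\,\eta\,,\qquad \dot\xi\ge0.49\,\eta\,,\qquad \dot\eta\ge0\,,\qquad y\ge0.199\qquad\text{at } t=t_0\,.
\label{entry}
\end{equation}
Take $(y^*,p^*)$ as in the definition of $\cO$. Since $m\ge-1$ on $[0,t_0]$, we have $y\ge y^*\cos t+p^*\sin t$, which gives the last inequality. This lower bound is at most $1/4$, so that $b\ge3.75(y^*\cos t+p^*\sin t)$.

Let $\ell$ be the tangent line of $\chi$ at $t=0$. As $\chi$ is concave, $\chi/\ell$ is nonincreasing. Hence $\xi/\chi(t_0)$ and $\dot\xi/\chi(t_0)$ dominate $X$ and $\dot X$, where
\[
\ddot X=4X+3.75\,(y^*\cos t+p^*\sin t)\frac{\ell(t)}{\ell(t_0)}\,,\qquad X(0)=0\,,\qquad \dot X(0)=\frac{p^*\dot\ell}{0.786\,\ell(t_0)}\,.
\]
Solving this linear equation gives the following lower bounds:
\[
\begin{array}{c|cc}
\ell(t) & X(t_0) & \dot X(t_0)\\ \hline
1+t/2\ & \ 0.50\,y^*+0.41\,p^*\  & \ 2.06\,y^*+1.36\,p^*\\
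t & 0.18\,y^*+1.58\,p^* & 1.03\,y^*+4.24\,p^*
\end{array}
\]
Evaluating them at the two ends of the segment that defines $\cO$, we obtain $\xi\ge0.1418\chi$ and $\dot\xi\ge0.508\chi$ at $t_0$. Since $\xi$ is convex and $a\le0$, at $t_0$ we also have
\[
\xi\le t_0\dot\xi\,,\qquad \eta\le\chi+\tfrac32\cdot\tfrac{t_0^2}6\,\xi\le\chi+0.073\,\xi\,,\qquad \dot\eta\le\chi/t_0+0.41\,\xi\,.
\]
This proves Eq.\ \eqref{entry}, and it shows that $r(t_0)\le2.11\,\eta(t_0)+0.41\,\xi(t_0)$.

\subsection{Short passages}

Let $t_0<h\le1.6$. Then $y$ is positive and concave on the whole passage. On the inner interval $[t_0,2h-t_0]$, of length $\tau\le2.12$, the matrix of Eq.\ \eqref{lin} is therefore entrywise at least
\[
M_*=\begin{pmatrix}6&8/11\\8/11&-6/5\end{pmatrix}.
\]
The eigenvectors of $M_*$ are $(10,1)$ and $(-1,10)$, with eigenvalues $\lambda^2=334/55$ and $-\omega^2=-14/11$.

Consider first the system $\ddot Z=M_*Z$, with time measured from $t_0$. The data allowed by Eq.\ \eqref{entry} are nonnegative combinations of $(\xi,\eta,\dot\xi,\dot\eta)=(0.14,1,0.49,0)$ and of the unit vectors in $\xi$, $\dot\xi$ and $\dot\eta$. Since $\tau<\pi/\omega$ and $\sinh(\lambda t)/\lambda\ge\sin(\omega t)/\omega$, the three unit vectors give solutions with $\xi,\eta\ge0$ on $[0,\tau]$. For the first vector, $z_+=10\xi+\eta$ and $z_-=10\eta-\xi$ are
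\[
z_+=2.4\cosh\lambda t+\frac{4.9}\lambda\sinh\lambda t\,,\qquad z_-=9.86\cos\omega t-\frac{0.49}\omega\sin\omega t\,.
\]
We have $z_->0$ for $t\le1.35$. Afterwards $10z_-\ge-112(t-1.35)$, while $z_+\ge1.98e^{\lambda t}\ge55+135(t-1.35)$. So $101\eta=z_++10z_->0$. All four solutions thus have $\xi,\eta\ge0$, and hence also $\dot\xi\ge0$.

Now pair these solutions with their counterparts from the other end of the inner interval. A product involving one of the unit vectors equals $\dot\xi$, $\xi$ or $\eta$ of the other solution, so it is nonnegative. The product of the first solution with its counterpart is $\frac2{101}(z_+\dot z_++z_-\dot z_-)$ at $\tau/2$. Multiplied by $101$, it equals
\[
23.52\cosh\lambda\tau+\left(5.76\lambda+\tfrac{24.01}\lambda\right)\sinh\lambda\tau-9.6628\cos\omega\tau-\left(9.86^2\omega-\tfrac{0.49^2}\omega\right)\sin\omega\tau\ \ge\ 23.5\,e^{2.46\tau}-9.7-123.5\,\tau\,.
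\]
The minimum of the right-hand side is attained near $\tau=0.31$ and exceeds $2$.

Return to the true system, and write its matrix as $M_*+N(t)$ with $N\ge0$ entrywise. Let $Z_*$ and $Z'_*$ be the solutions for $M_*$ that have the same data as $Z$ at $t_0$ and as $Z'$ at $2h-t_0$. The Green matrix of $M_*$ is nonnegative on $[0,\tau]$, so iteration of the variation of constants formula gives $Z\ge Z_*\ge0$. Therefore
\[
\frac{d}{dt}\langle Z,Z'_*\rangle=Z'_*\cdot NZ\ge0\,.
\]
Comparing the two ends of the inner interval gives $\langle Z,Z'\rangle\ge\langle Z_*,Z_*'\rangle>0$.

\subsection{Long passages}

Let $1.6<h\le\infty$. On $[t_0,1.6]$ we have $b\ge0$, $\alpha\ge6$ and $|1+a|\le1/2$. Since $\dot\eta(t_0)\ge0$ and $1.06\sqrt{1.2}<\pi/2$, both $\eta$ and $\xi$ stay positive, and $\ddot\xi\ge6\xi$. In particular $\xi/\cosh\sqrt6(t-t_0)$ is nondecreasing. Together with Eq.\ \eqref{entry}, this gives at $t=1.6$
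\[
\dot\xi\ge2.42\,\xi\,,\qquad \eta(t_0)\le0.44\,\xi\,,\qquad \xi(t_0)\le0.15\,\xi\,,\qquad \int_{t_0}^{1.6}\xi\,dt\le0.41\,\xi\,.
\]
From $\dot r\le\frac32\xi+\frac14r$ we obtain
\[
r\le e^{0.265}\left(2.11\cdot0.44+0.41\cdot0.15+1.5\cdot0.41\right)\xi\le2.1\,\xi\,.
\]
Thus $Q_0\ge(4.84-4.41)\xi^2>0$ at $t=1.6$. By Eq.\ \eqref{core}, the inequalities $Q_0>0$ and $\xi>0$ persist up to $t=h$. This is the assertion for infinite passages. For finite ones, the same inequalities hold for $Z'$, and Eq.\ \eqref{pairing} gives
\[
\langle Z,Z'\rangle\ge2\sqrt{\xi\dot\xi\,\xi'\dot\xi'}-rr'>0\,.
\]
This completes the proof of Lemma \ref{valley}.

\end{document}
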